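\documentclass[12pt,a4paper]{article}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{defn}{Definition}[section]
\newtheorem{thm}[defn]{Theorem}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{lem}[defn]{Lemma}

\newcommand\pf{\noindent{\bf Proof. }}
\newcommand\qed{\hfill\framebox(5,5){~}}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\E}{{\cal{E}}}

\title{A short proof that a simply-laced extremal geometry determines its Lie algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $L$ be a simple Lie algebra without sandwiches that is generated by its extremal elements. Cuypers, Roberts and Shpectorov showed that if the extremal geometry of $L$ is the root shadow space of a building of simply-laced type, then $L$ is a quotient of the corresponding Chevalley algebra. We give a short proof, valid over every field, that is based on exchanging one half of an apartment for another. It needs no root filtration spaces, no Moufang condition, no universal embeddings and no normalisation of structure constants.
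\end{abstract}

\section{Introduction}

A root system $\Phi$ and a field $F$ give rise to a Lie algebra, an algebraic group and a building, and it is a recurring theme of Lie theory that each of these objects remembers the others. The Lie algebra in question is the \emph{Chevalley algebra} $\g_F$, whose multiplication table is that of a Chevalley basis of the complex Lie algebra of type $\Phi$, read in $F$. Its nonzero quotients are called \emph{classical} Lie algebras of that type.

The passage from the algebra to the building goes through \emph{extremal elements}. Outside characteristic $2$, these are the nonzero $x\in L$ with $[x,[x,L]]\subseteq Fx$, and those with $[x,[x,L]]=0$ are the \emph{sandwiches}; the general definitions are recalled in Section \ref{sec:ext}. Building on \cite{csuw}, Cohen and Ivanyos \cite{ci1} made the $1$-spaces spanned by extremal elements into a point-line space $\E(L)$, the \emph{extremal geometry}. Their work \cite{ci1,ci2}, together with that of Kasikova and Shult \cite{ks2}, relates this geometry to the root shadow spaces of spherical buildings. For the way back, Cuypers, Roberts and Shpectorov \cite{crs} proved the following theorem, extending the solution for type $A_n$ in the thesis of Roberts.

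\begin{thm}\label{mainthm}
Let $L$ be a finite-dimensional simple Lie algebra over a field $F$ which has no sandwiches and is generated by its extremal elements. If $\E(L)$ is the root shadow space of a building of type $A_n$ ($n\ge 2$), $D_n$ ($n\ge 4$), $E_6$, $E_7$ or $E_8$, then $L$ is classical of that type.
\end{thm}

The proof in \cite{crs} uses the theory of root filtration spaces and an analysis of structure constants to show that the points of an apartment generate a classical subalgebra $L'$. The equality $L'=L$ is then obtained by comparing automorphisms of $L$ with root groups of the building. This requires a rigidity theorem for automorphisms of $\E(L)$, the Moufang property (with a separate argument for $A_2$), and results of Tits and Weiss and of M\"uhlherr and Weiss on root groups. Later, Cuypers and Fleischmann \cite{cf} showed that $\E(L)$ determines $L$ whenever the building has rank at least $3$, simply-laced or not. They combine root filtration spaces with the existence of absolutely universal embeddings \cite{ks1} and a uniqueness theorem for the Lie product. In this paper we prove Theorem \ref{mainthm} without any of these tools. All types and characteristics are treated at once, and the finiteness of $\dim L$ is never used.

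Our argument runs as follows. As in \cite{crs}, we begin with the points $p_\alpha$, $\alpha\in\Phi$, of an apartment. Keep the half of the apartment centred at a root $\gamma$ and replace the other half. The points $p_\alpha$ with $(\alpha|\gamma)\ge 0$ do not move, and those with $(\alpha|\gamma)=-1$ slide along lines of the old apartment. Only the point of $-\gamma$ remains, and it is the Lie product of two points that slid. So the new apartment still lies in $L'$. Since such exchanges reach every chamber, $L'=L$. The same exchanges also tell us how the points $p_\alpha$ multiply. Finally, we obtain a homomorphism $\g_F\to L$ from its graph in $\g_F\oplus L$.

The generation argument is related to the work of Blok and Brouwer \cite{bb} and of Cooperstein and Shult \cite{cs} on geometries spanned by an apartment. By \cite{bb}, lines alone suffice just for the minuscule weights; for root shadow spaces the Lie product supplies the one missing point. The last step adapts the classical proof of the isomorphism theorem for complex simple Lie algebras in \cite[\S 14.2]{h}, where it is attributed to Winter. Apart from textbook facts on root systems and buildings, we quote only the basic properties of extremal elements listed in Proposition \ref{basic}.

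Section \ref{sec:rss} describes the exchange of half-apartments. In Section \ref{sec:ext} we apply it to the extremal geometry, and in Section \ref{sec:gen} we show that an apartment generates $L$. Section \ref{sec:proof} identifies $L$.

\section{Root shadow spaces and half-apartments}\label{sec:rss}

In this section we fix our notation and work with the building alone. Let $\Phi$ be an irreducible simply-laced root system of rank $n\ge 2$, with $(\alpha|\alpha)=2$ for all roots. Thus $\alpha+\beta$ is a root exactly when $(\alpha|\beta)=-1$. Let $\alpha_i$, $i\in I$, be the simple roots, $s_i$ the simple reflections, $W$ the Weyl group and $\theta$ the highest root. Each $(\theta|\alpha_i)$ is $0$ or $1$, and we put $J=\{j\in I\mid(\theta|\alpha_j)=1\}$. The group $W$ is transitive on $\Phi$, and the stabiliser of $\theta$ is $W_\theta=\langle s_i\mid i\notin J\rangle$.

\begin{lem}\label{roots}
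Let $\alpha\in\Phi$.
\begin{itemize}
\item[{\rm(i)}] If $\beta\in\Phi$ and $(\alpha|\beta)\in\{0,-1\}$, then some root $\gamma$ satisfies $(\alpha|\gamma)=(\beta|\gamma)=1$.
\item[{\rm(ii)}] If $\gamma\in\Phi$ and $(\alpha|\gamma)=1$, then $\alpha=w\theta$ and $\gamma=w\alpha_j$ for some $w\in W$ and $j\in J$.
\end{itemize}
\end{lem}

\pf (i) If $(\alpha|\beta)=-1$, take $\gamma=\alpha+\beta$. Otherwise join $\alpha$ to $\beta$ by a shortest chain of successively non-orthogonal roots. If it began with four terms $\alpha,\gamma,\varepsilon,\eta$, we could replace the middle two by the single root $\varepsilon-(\varepsilon|\gamma)\gamma$. So the chain is $\alpha,\gamma,\beta$, and we adjust the two signs by reflecting $\gamma$ in $\alpha$ and $\beta$ as needed.

(ii) We may assume that $\alpha=\theta$ and that $\gamma$ has least height in its $W_\theta$-orbit, so that $(\gamma|\alpha_i)\le 0$ for $i\notin J$. Since $(\theta|\gamma)=1$, we have $\gamma=\alpha_j+\sum_{i\notin J}c_i\alpha_i$ with $j\in J$ and $c_i\ge 0$. Hence $2=(\gamma|\gamma)\le(\gamma|\alpha_j)$, and $\gamma=\alpha_j$. \qed

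\medskip
Let $\Delta$ be a building of type $\Phi$, viewed as a set of chambers with a Weyl distance $\delta:\Delta\times\Delta\to W$. The \emph{points} of its \emph{root shadow space} are the $(I\setminus J)$-residues. Each $j$-panel with $j\in J$ defines a \emph{line}, which consists of the points meeting that panel. Distinct points on a common line are \emph{neighbours}.

A map $f$ from a subset of $W$ to $\Delta$ is an \emph{isometry} if $\delta(f(u),f(v))=u^{-1}v$ for all $u,v$ in its domain. An isometry defined on all of $W$ is a \emph{chart}; its image is an apartment. We use the basic fact that every isometry extends to a chart \cite[Theorem 3.6]{r}. In particular, any two chambers lie in the image of a chart.

Given a chart $f$ and a root $\alpha=w\theta$, let $p_\alpha$ be the point containing $f(w)$. By the description of $W_\theta$, this does not depend on $w$. We call the $p_\alpha$ the \emph{points of $f$}, and we write $p'_\alpha$ for the points of a chart $f'$.

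\begin{defn}
For $\gamma\in\Phi$, a \emph{$\gamma$-exchange} of a chart $f$ is a chart $f'$ that agrees with $f$ on the half-apartment $H_\gamma=\{u\in W\mid u^{-1}\gamma>0\}$.
\end{defn}

\begin{lem}\label{exchange}
Let $f$ be a chart and let $\alpha,\gamma\in\Phi$.
\begin{itemize}
\item[{\rm(i)}] If $\gamma=w\alpha_i$ and $d$ is a chamber with $\delta(f(w),d)=s_i$, then $f'(ws_i)=d$ for some $\gamma$-exchange $f'$ of $f$.
\item[{\rm(ii)}] If $(\alpha|\gamma)\ge 0$, then $p'_\alpha=p_\alpha$ for every $\gamma$-exchange $f'$ of $f$.
\item[{\rm(iii)}] If $(\alpha|\gamma)=1$, then $p_\alpha$ and $p_{\alpha-\gamma}$ are distinct points of a line $l$. As $f'$ runs through the $\gamma$-exchanges of $f$, the point $p'_{\alpha-\gamma}$ runs through $l\setminus\{p_\alpha\}$.
\end{itemize}
\end{lem}

\pf (i) For $u\in H_\gamma$ we have $u^{-1}w\alpha_i>0$, so $u^{-1}ws_i$ is longer than $u^{-1}w$. By the building axioms, $\delta(f(u),d)=u^{-1}ws_i$. So the restriction of $f$ to $H_\gamma$, together with $ws_i\mapsto d$, is an isometry. Extend it to a chart.

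(ii) Write $\alpha=u\theta$. It suffices to arrange that $u\in H_\gamma$. If $(\alpha|\gamma)>0$, this is automatic, since $(\theta|u^{-1}\gamma)>0$. If $(\alpha|\gamma)=0$, then the reflection $s_\gamma$ fixes $\alpha$, and one of $u$ and $s_\gamma u$ lies in $H_\gamma$.

(iii) Take $w$ and $j$ as in Lemma \ref{roots} (ii). Then $w\in H_\gamma$ and $ws_j\theta=\alpha-\gamma$. Let $l$ be the line defined by the $j$-panel $P$ of $f(w)$. Every $\gamma$-exchange has $f'(w)=f(w)$, and hence $f'(ws_j)\in P\setminus\{f(w)\}$. By (i), all these chambers occur. As $s_j\notin W_\theta$, distinct chambers of $P$ lie in distinct points, and the claim follows. \qed

\medskip
We also need the following well-known property of root shadow spaces.

\begin{lem}\label{neighbours}
In any chart, $p_\alpha$ and $p_{-\alpha}$ have no common neighbour. If $(\alpha|\beta)=-1$, then $p_{\alpha+\beta}$ is the only common neighbour of $p_\alpha$ and $p_\beta$.
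\end{lem}

\pf Consider the usual spherical realisation of $\Delta$. Every chart induces an isometric embedding of the unit sphere of $\mathbb{R}\Phi$, and geodesics of length less than $\pi$ are determined by their ends \cite[Appendix to Chapter II.10]{bh}. Mark the direction of $\theta$ in each chamber. Two chambers have the same mark exactly when they lie in the same point, so we may identify points with marks. Then $p_\alpha$ is the image of the direction of $\alpha$. Neighbours are at distance $\pi/3$, since they correspond to $\theta$ and $\theta-\alpha_j$ in a suitable chart. A common neighbour of two points therefore gives a path of length $2\pi/3$ between them. For $p_\alpha$ and $p_{-\alpha}$ this is impossible. For $p_\alpha$ and $p_\beta$ the path must be the geodesic, whose midpoint is $p_{\alpha+\beta}$. \qed

\section{Extremal elements and apartments}\label{sec:ext}

We now bring in the Lie algebra. A nonzero element $x$ of a Lie algebra $L$ over $F$ is \emph{extremal} if, for some map $g_x:L\to F$ and all $y,z\in L$,
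\begin{align}
[x,[x,y]]&=2g_x(y)x,\label{ext1}\\
[[x,y],[x,z]]&=g_x([y,z])x+g_x(z)[x,y]-g_x(y)[x,z].\label{ext2}
\end{align}
It is a \emph{sandwich} if these identities hold with $g_x=0$. When there are no sandwiches, the points of $\E(L)$ are the $1$-spaces spanned by extremal elements, and its lines are the abelian $2$-dimensional subalgebras all of whose nonzero elements are extremal.

The next statement collects algebraic consequences of (\ref{ext1}) and (\ref{ext2}) due to Cohen and Ivanyos \cite[Lemma 15, Proposition 20, Lemmas 21--27]{ci1}. They can be found in this form in \cite[\S 1.1]{dm}.

\begin{prop}\label{basic}
Suppose that $L$ has no sandwiches and is generated by its extremal elements.
\begin{itemize}
\item[{\rm(i)}] There is a symmetric bilinear form $g$ on $L$ with $g(x,\cdot)=g_x$ for extremal $x$, and $g([x,y],z)=g(x,[y,z])$ for all $x,y,z\in L$.
\item[{\rm(ii)}] For extremal $x$, the map $\exp(x):y\mapsto y+[x,y]+g(x,y)x$ is an automorphism of $L$.
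\item[{\rm(iii)}] Let $p$ and $q$ be points. If $[p,q]=0$, then $g(p,q)=0$. If $[p,q]\ne 0$ and $g(p,q)=0$, then $[p,q]$ is a point, and it is a common neighbour of $p$ and $q$. \qed
\end{itemize}
\end{prop}

For the rest of the paper $L$ is as in Theorem \ref{mainthm}, and we identify $\E(L)$ with the root shadow space of $\Delta$. So the points $p_\alpha$ of a chart are $1$-spaces of $L$, and we let $x_\alpha$ denote a nonzero vector of $p_\alpha$. Since lines are abelian, Lemma \ref{exchange} (iii) gives
\begin{equation}\label{acute}
[p_\alpha,p_\beta]=0\quad\mbox{if }(\alpha|\beta)>0.
\end{equation}
We call a chart \emph{good} if $g(p_\alpha,p_{-\alpha})\ne 0$ for at least one root $\alpha$.

\begin{lem}\label{exists}
There is a good chart.
\end{lem}

\pf As $L$ is not abelian, some two points do not commute, and they are points of a common chart. Among all charts and all pairs of roots with $[p_\alpha,p_\beta]\ne 0$, make a choice with $(\alpha|\beta)$ least. By (\ref{acute}), $(\alpha|\beta)\le 0$.

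Suppose that $\beta\ne-\alpha$. Take $\gamma$ as in Lemma \ref{roots} (i), and let $l=p_\beta+p_{\beta-\gamma}$. By Lemma \ref{exchange}, each point of $l$ other than $p_\beta$ is $p'_{\beta-\gamma}$ for a chart with $p'_\alpha=p_\alpha$. It commutes with $p_\alpha$, because $(\alpha|\beta-\gamma)<(\alpha|\beta)$. These points span $l$, so $[p_\alpha,p_\beta]=0$, a contradiction.

Thus $[p_\alpha,p_{-\alpha}]\ne 0$. The two points have no common neighbour, so $g(p_\alpha,p_{-\alpha})\ne 0$ by Proposition \ref{basic} (iii). \qed

\begin{lem}\label{obtuse}
If $g(p_\alpha,p_{-\alpha})\ne 0$ and $(\alpha|\beta)=-1$, then $g(p_\alpha,p_\beta)=0$ and $[p_\alpha,p_\beta]=p_{\alpha+\beta}$.
\end{lem}

\pf Choose $x\in p_\alpha$ and $y\in p_{-\alpha}$ with $g(x,y)=1$. The line $l=p_\beta+p_{-\alpha}$ contains a point $q\ne p_{-\alpha}$ with $g(x,q)=0$. We use the standard automorphism $\sigma=\exp(y)\exp(x)$, which satisfies $\sigma(y)=\exp(y)(y+[x,y]+x)=x$. If $[x,q]=0$, then $q$ commutes with both $x$ and $y$, so $\sigma$ fixes $q$. Being a neighbour of $p_{-\alpha}$, the point $q$ is then also a neighbour of $p_\alpha$, contrary to Lemma \ref{neighbours}. Hence $[x,q]\ne 0$, and $[x,q]$ is a common neighbour of $p_\alpha$ and $q$.

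By Lemma \ref{exchange} with $\gamma=\alpha+\beta$, each point of $l$ other than $p_\beta$ is $p'_{-\alpha}$ for a chart with $p'_\alpha=p_\alpha$, and so has no common neighbour with $p_\alpha$. Therefore $q=p_\beta$, and $[x,q]=p_{\alpha+\beta}$ by Lemma \ref{neighbours}. \qed

\begin{prop}\label{good}
In a good chart, $g(p_\alpha,p_{-\alpha})\ne 0$ for every root $\alpha$. Consequently, $g(p_\alpha,p_\beta)=0$ and $[p_\alpha,p_\beta]=p_{\alpha+\beta}$ whenever $(\alpha|\beta)=-1$.
\end{prop}

\pf Suppose that $g(p_\alpha,p_{-\alpha})\ne 0$ and $(\alpha|\beta)=-1$. Since $g$ is symmetric and $\Phi$ is irreducible, it is enough to show that $g(p_\beta,p_{-\beta})\ne 0$. By Lemma \ref{exchange}, there is an $(\alpha+\beta)$-exchange with
\[
p'_{-\beta}=F(x_{-\beta}+x_\alpha),\qquad p'_\alpha=p_\alpha,\qquad p'_{-\alpha}=F(x_{-\alpha}+tx_\beta)
\]
for some $t\in F$. Lemma \ref{obtuse} gives $g(x_\alpha,x_\beta)=g(x_{-\alpha},x_{-\beta})=0$. In particular, $g(p'_{-\alpha},p'_\alpha)\ne 0$, so the same lemma applies to $-\alpha$ and $-\beta$ in the new chart:
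\[
0=g(x_{-\alpha}+tx_\beta,\,x_{-\beta}+x_\alpha)=g(x_{-\alpha},x_\alpha)+t\,g(x_\beta,x_{-\beta}).
\]
Hence $g(x_\beta,x_{-\beta})\ne 0$. \qed

\section{Generating $L$ from an apartment}\label{sec:gen}

In this section we show that the points of a good chart generate $L$ and multiply like root spaces.

\begin{prop}\label{generation}
The points of a good chart generate $L$.
\end{prop}

\pf Let $L'$ be the subalgebra they generate, and let ${\cal C}$ be the set of good charts all of whose points lie in $L'$. We claim that every $\gamma$-exchange $f'$ of a chart $f\in{\cal C}$ is again in ${\cal C}$. By Lemma \ref{exchange},
\[
p'_\beta=p_\beta\ \mbox{ if }(\beta|\gamma)\ge 0,\qquad
p'_\beta=F(x_\beta+t_\beta x_{\beta+\gamma})\ \mbox{ if }(\beta|\gamma)=-1,
\]
with $t_\beta\in F$. So $p'_\beta\subseteq L'$ for all $\beta\ne-\gamma$. Now fix a root $\beta$ with $(\beta|\gamma)=-1$. Then $p'_{-\beta}=p_{-\beta}$ and $(-\beta|\beta+\gamma)=-1$, so Proposition \ref{good} gives
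\[
g(x_{-\beta},\,x_\beta+t_\beta x_{\beta+\gamma})=g(x_{-\beta},x_\beta)\ne 0.
\]
Thus $f'$ is good, and therefore $p'_{-\gamma}=[p'_\beta,p'_{-\beta-\gamma}]\subseteq L'$. This proves the claim.

By Lemma \ref{exchange} (i), the union of the images of the charts in ${\cal C}$ is closed under adjacency of chambers. As $\Delta$ is connected, this union is $\Delta$. So $L'$ contains every point of $\E(L)$, and $L'=L$. \qed

\medskip
From now on we fix a good chart. Using Proposition \ref{good}, we scale the vectors $x_\alpha$ so that $g(x_\alpha,x_{-\alpha})=-1$ for all $\alpha$, and we put $h_\alpha=[x_\alpha,x_{-\alpha}]$. The computation for part (ii) below is the one in \cite[Section 5]{crs}.

\begin{lem}\label{relations}
For $\alpha,\beta\in\Phi$ we have
\begin{itemize}
\item[{\rm(i)}] $[x_\alpha,x_\beta]=0$ if $(\alpha|\beta)\ge 0$;
\item[{\rm(ii)}] $[h_\alpha,x_\beta]=(\alpha|\beta)x_\beta$.
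\end{itemize}
\end{lem}

\pf (i) By (\ref{acute}), we may assume that $(\alpha|\beta)=0$. Take $\gamma$ as in Lemma \ref{roots} (i). By Proposition \ref{good}, $x_\alpha=[x_\gamma,y]$ and $x_\beta=[x_\gamma,z]$ with $y\in p_{\alpha-\gamma}$ and $z\in p_{\beta-\gamma}$. The same proposition shows that $g(x_\gamma,y)$, $g(x_\gamma,z)$ and $g(x_\gamma,[y,z])=g(x_\alpha,z)$ all vanish. Now (\ref{ext2}) gives $[x_\alpha,x_\beta]=0$.

(ii) Since $h_{-\alpha}=-h_\alpha$, we may assume that $(\alpha|\beta)\ge 0$. The case $\beta=\alpha$ is (\ref{ext1}), and the case $(\alpha|\beta)=0$ follows from (i) and the Jacobi identity. If $(\alpha|\beta)=1$, write $x_\beta=[x_\alpha,z]$ with $z\in p_{\beta-\alpha}$. Then $[x_{-\alpha},z]=0$ and $g(x_\alpha,z)=0$, so (\ref{ext2}) yields $[h_\alpha,x_\beta]=-g(x_\alpha,x_{-\alpha})x_\beta=x_\beta$. \qed

\section{Proof of Theorem \ref{mainthm}}\label{sec:proof}

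It remains to construct a homomorphism from $\g_F$ onto $L$. Let $\hat x_\alpha$, $\alpha\in\Phi$, be the root vectors in a Chevalley basis of $\g_F$. They generate $\g_F$ and satisfy the relations of Lemma \ref{relations}, as well as $[\hat x_\alpha,\hat x_\beta]=\pm\hat x_{\alpha+\beta}$ for $(\alpha|\beta)=-1$. In the Lie algebra $\g_F\oplus L$, where we identify $L$ with $0\oplus L$, put
\[
v_\alpha=(\hat x_\alpha,x_\alpha),\qquad e_i=v_{\alpha_i},\qquad e_{-i}=v_{-\alpha_i},\qquad k_i=[e_i,e_{-i}]\qquad(i\in I).
\]
Lemma \ref{relations} gives, for $i,j\in I$ and $\alpha\in\Phi$,
\begin{equation}\label{weyl}
[e_i,e_{-j}]=0\ \ (i\ne j),\qquad [e_i,v_\theta]=0,\qquad [k_i,v_\alpha]=(\alpha_i|\alpha)v_\alpha.
\end{equation}

Let $S$ be the subalgebra generated by all $e_i$ and $e_{-i}$. By Proposition \ref{good} and induction on the height of $\pm\alpha$, its two projections contain all $\hat x_\alpha$ and all $x_\alpha$, respectively. So $S$ projects onto $\g_F$ and, by Proposition \ref{generation}, onto $L$. It follows that any $S$-submodule of $\g_F\oplus L$ meets $L$ in an ideal of $L$, that is, in $0$ or in $L$.

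\begin{prop}\label{graph}
We have $S\cap L=0$.
\end{prop}

\pf Let $M$ be the span of the elements
\[
m=[e_{-i_1},[e_{-i_2},\ldots[e_{-i_r},v_\theta]\ldots]],\qquad r\ge 0,\quad i_1,\ldots,i_r\in I.
\]
By (\ref{weyl}), each of them satisfies $[k_i,m]\in Fm$. Since
\[
[e_i,[e_{-j},m]]=[[e_i,e_{-j}],m]+[e_{-j},[e_i,m]],
\]
induction on $r$ shows that $[e_i,m]\in M$. Thus $M$ is an $S$-submodule.

Define a linear form on $\g_F\oplus L$ by $\lambda(\hat y,y)=c(\hat y)+g(y,x_{-\theta})$, where $c(\hat y)$ is the coefficient of $\hat x_\theta$ in $\hat y$. Then $\lambda(v_\theta)=1-1=0$. Moreover, $\lambda$ vanishes on $[\g_F\oplus L,e_{-i}]$ for all $i\in I$. Indeed, $c([\hat y,\hat x_{-\alpha_i}])=0$ because $\theta+\alpha_i$ is neither a root nor zero, while
\[
g([y,x_{-\alpha_i}],x_{-\theta})=g(y,[x_{-\alpha_i},x_{-\theta}])=0.
\]
So $\lambda(M)=0$. As $\lambda(0,x_\theta)=-1$, the submodule $M$ does not contain $L$, and hence $M\cap L=0$.

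If $S$ contained $L$, then $M\cap L$ would contain $[L,v_\theta]=[L,x_\theta]\ne 0$. Therefore $S\cap L=0$. \qed

\medskip
By Proposition \ref{graph}, the projection $S\to\g_F$ is an isomorphism. Its inverse, followed by the projection $S\to L$, is a homomorphism from $\g_F$ onto $L$. So $L$ is classical of type $\Phi$, which proves Theorem \ref{mainthm}.

\end{document}
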